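\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{myexample}[thm]{Example}
\newcommand{\F}{\overline F}
\newcommand{\G}{\overline G}
\newcommand{\Ss}{\mathcal S^*}
\newcommand{\1}{\mathbf 1}

\title{Weighted Random Sums with Strong Subexponential Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_N=\sum_{i=1}^N C_iX_i$, and let $M_N$ be the supremum of its partial sums. The $X_i$ are i.i.d.\ and integrable with tail $\F$, and are independent of an arbitrarily dependent nonnegative vector $(N,C_1,C_2,\dots)$ with $N\le\infty$. Olvera-Cravioto proved that
$$P(M_N>x)\sim P(S_N>x)\sim E\Big[\sum_{i=1}^N\F(x/C_i)\Big]$$
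for intermediate regularly varying (IR) tails, under moment conditions on the weights and $E|X_1|^{1+\epsilon}<\infty$. We extend this theorem to the whole class $\Ss$, which includes lognormal and heavy Weibull tails, and remove the extra moment of $X_1$. If the tail is IR, or its lower Matuszewska index exceeds one, we also remove all moment conditions on the weights. For negative mean and tails in a maximum domain of attraction this gives a necessary and sufficient condition. The index one is a sharp threshold: there the asymptotics can fail by an unbounded factor, even for deterministic summable weights.

\medskip\noindent
\emph{Keywords:} Randomly weighted sums; randomly stopped sums; strong subexponential distributions; Matuszewska indices; one-big-jump principle.

\noindent\emph{MSC:} 60G50; 60F10, 60G70.
\end{abstract}

\section{Introduction}

Sums of heavy-tailed variables with random coefficients describe discounted losses in insurance. They also form the right-hand side of the fixed-point equations for branching recursions and PageRank. In such models the number of terms may be random or infinite, and it often depends on the coefficients.

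Let $\{X_i\}$ be i.i.d.\ with distribution $F$ and finite mean $\mu$, and let $(N,C_1,C_2,\dots)$ be a nonnegative vector independent of them, with $N\in\mathbb N\cup\{\infty\}$. Write
$$S_k=\sum_{i=1}^kC_iX_i,\qquad M_N=\sup_{1\le k<N+1}S_k,\qquad Z_k=\sum_{i=1}^kC_i .$$
The one-big-jump principle is the statement that
\begin{equation}\label{eq:main}
P(M_N>x)\sim P(S_N>x)\sim R(x):=E\Big[\sum_{i=1}^N\F(x/C_i)\Big],\qquad x\to\infty .
\end{equation}
Olvera-Cravioto \cite{OC} proved \eqref{eq:main} for intermediate regularly varying tails with positive lower Matuszewska index. She assumed $E|X_1|^{1+\epsilon}<\infty$, two moment conditions on the weights and, if $\mu\ge0$, a bound on the tail of $Z_N$. For unit weights, Denisov, Foss and Korshunov \cite{DFK} had obtained \eqref{eq:main} in the much larger class $\Ss$; see also \cite{FZ}. Our aim is to have general weights and general tails at the same time.

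Other work restricts one or the other. Infinite series with regularly varying summands are treated in \cite{RW,HS}. Leipus and \v Siaulys \cite{LS} removed the moment of order $1+\epsilon$ for unit weights and zero mean. For subexponential summands there are results on deterministic weights under summability conditions \cite{DR,CNT}, on a fixed number of random weights \cite{TY14}, and on products of i.i.d.\ discount factors \cite{TY16}. Identically distributed weights independent of $N$ are considered in \cite{YSH}. Dependent summands with dominatedly varying tails are studied in \cite{KLPS} and, for a fixed number of terms and without moment conditions on the weights, in \cite{Gao}.

Our first theorem covers every $F\in\Ss$. It contains the one-term and two-term asymptotics of both \cite{OC} and \cite{DFK} for independent $N$. The second uses no moments of the weights: it compares $S_N$ and $M_N$ with the largest summand plus a drift, uniformly over all laws of the weights. The third turns this comparison into an exact criterion for \eqref{eq:main} when $\mu<0$. The fourth shows that the index conditions in the first two cannot be relaxed to their boundary values.

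The main tool is a maximal inequality that is uniform over all deterministic weight sequences (Proposition \ref{P.upper}). For equal weights and negative mean, a bound of this kind follows from Korshunov \cite{Kor}. We use a time-dependent test function for a workload process, after moving jumps earlier in time so that their intensity has a decreasing majorant. The link between $\Ss$ and workload maxima goes back to \cite{Asm}. Our test function is modelled on the Pollaczek--Khinchine series, and related supermartingales appear in \cite{DW}.

Section \ref{S.main} states the results. Sections \ref{S.upper} and \ref{S.lower} give upper and lower bounds for deterministic weights, and Section \ref{S.proofs} proves the theorems.

\section{Main Results}\label{S.main}

Throughout, $E|X_1|<\infty$, $\F(x)>0$ for all $x$, $Z_N<\infty$ a.s., and $P(Z_N>0)>0$. In particular $S_N$ converges absolutely. We set $C_i=0$ for $i>N$ and omit zero weights from all sums. Put
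$$m=E[X_1^+],\qquad C^*=\sup_iC_i,\qquad Y=\sup_iC_iX_i^+,\qquad \Lambda(x)=\sum_i\F(x/C_i),$$
so that $R(x)=E[\Lambda(x)]$.

\begin{mydef}
We write $F\in\Ss$ if $\int_0^x\F(x-y)\F(y)\,dy\sim2m\F(x)$, and $F\in IR$ if $\lim_{\gamma\downarrow0}\limsup_{x\to\infty}\F((1-\gamma)x)/\F(x)=1$.
\end{mydef}

\begin{mydef}
The lower and upper Matuszewska indices $\alpha_f$ and $\beta_f$ are, respectively, the supremum of those $p$ and the infimum of those $r$ for which the corresponding inequality
\begin{equation}\label{eq:potter}
\F(\lambda t)\le K\lambda^{-p}\F(t),\qquad \F(\lambda t)\ge K^{-1}\lambda^{-r}\F(t)\qquad(\lambda,t\ge1)
\end{equation}
holds with some $K<\infty$. Thus $0\le\alpha_f\le\beta_f\le\infty$.
\end{mydef}

We use the following standard facts \cite{Klu,FKZ}. Every $F\in\Ss$ is long-tailed, that is, $\F(x+h)\sim\F(x)$ for fixed $h$. Hence
\begin{equation}\label{eq:middle}
\lim_{x\to\infty}\frac1{\F(x)}\int_h^{x-h}\F(x-y)\F(y)\,dy=2\int_h^\infty\F(y)\,dy .
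\end{equation}
The class $\Ss$ is closed under tail equivalence. It contains every long-tailed law with finite mean and $\beta_f<\infty$, and so every IR law with finite mean. It also contains the lognormal and heavy Weibull laws, for which $\alpha_f=\infty$.

\begin{thm}\label{T.moment}
Let $F\in\Ss$, and let $E[\sum_iC_i^p\1(C_i\le1)]<\infty$ for some real $p<\alpha_f$. Assume one of the following:
\begin{itemize}
\item[(i)] $\beta_f<\infty$ and $E[\sum_iC_i^r]<\infty$ for some $r>\beta_f$;
\item[(ii)] $C^*\le1$ a.s.\ and $P(C^*=1)>0$.
\end{itemize}
Then \eqref{eq:main} holds if $\mu<0$. It also holds if $\mu\ge0$ and
\begin{equation}\label{eq:Z}
\lim_{b\downarrow\mu}\limsup_{x\to\infty}\frac{P(bZ_N>x)}{\F(x)}=0 .
\end{equation}
Suppose instead that $\mu>0$, that $\G(x)=P(Z_N>x)$ is IR, and, in case (ii), that $\F(x)=O(\G(x))$. Then
\begin{equation}\label{eq:two}
P(M_N>x)\sim P(S_N>x)\sim R(x)+\G(x/\mu).
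\end{equation}
\end{thm}

\noindent{\bf Remark.} The first two main theorems of \cite{OC} fall under (i), with $p=\alpha_f-\epsilon$, or with $p=0$ when $E[N]<\infty$. Indeed, there $0<\alpha_f\le\beta_f<\infty$. By \eqref{eq:potter}, condition \eqref{eq:Z} then follows from $P(Z_N>x)=O(\F(x))$ if $\mu=0$, and from $P(Z_N>x)=o(\F(x))$ if $\mu>0$. Case (ii) with unit weights gives Theorem 1 of \cite{DFK} and the two-term formula of that paper.

\medskip
To dispense with moments of the weights we assume that
\begin{equation}\label{eq:A}
F\in IR,\qquad\text{or}\qquad F\in\Ss\ \text{ and }\ \alpha_f>1 .
\end{equation}
For real $b$ let $H_b(x)=P(Y+bZ_N>x)$. This function involves no convolutions, since given the weights $Y$ has distribution function $\prod_iF(y/C_i)$ for $y\ge0$. We will also use the condition
\begin{equation}\label{eq:C}
P(C^*>\delta x)=o(R(x))\qquad\text{for every }\delta>0,
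\end{equation}
familiar from \cite{CS,TY14}. It says that no single weight is of the order of $x$.

\begin{thm}\label{T.free}
Assume \eqref{eq:A}, and let $a<\mu<b$ and $0<\epsilon<1$. There is $\delta>0$, depending only on $F,a,b,\epsilon$, such that for every law of the weights and every $x>0$,
\begin{equation}\label{eq:sandwich}
(1-\epsilon)H_a(x)-P(C^*>\delta x)\le P(S_N>x)\le(1+\epsilon)H_b(x)+P(C^*>\delta x).
\end{equation}
The upper bound holds for $M_N$ with $b^+$ in place of $b$.

Suppose further that $R(x)<\infty$ for large $x$ and that \eqref{eq:C} holds. Let $\mathcal B$ be the interval of all real $b$ for which $H_b(x)\sim R(x)$.
\begin{itemize}
\item[a)] If $\mu$ is an interior point of $\mathcal B$, then \eqref{eq:main} holds.
\item[b)] Conversely, suppose that $P(S_N>x)\sim R(x)$ and, if $\mu>0$, that $0\in\mathcal B$. Then $\mathcal B$ contains every number strictly between $0$ and $\mu$.
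\end{itemize}
\end{thm}

The criterion becomes explicit when $F$ lies in a maximum domain of attraction. There is then a positive measurable function $\sigma$, bounded on bounded sets, such that
\begin{equation}\label{eq:mda}
\lim_{t\to\infty}\F(t+u\sigma(t))/\F(t)=\kappa(u),\qquad u\ge0 .
\end{equation}
Either $\F$ is regularly varying, with $\sigma(t)=t$ and $\kappa(u)=(1+u)^{-\alpha}$, or $\kappa(u)=e^{-u}$ and $\F$ is rapidly varying, so that $\alpha_f=\infty$; see \cite[Section 3.3]{EKM}. In both cases $F\in\Ss$ implies \eqref{eq:A}.

\begin{thm}\label{T.iff}
Let $F\in\Ss$ lie in a maximum domain of attraction, let $\mu<0$, and let $R(x)<\infty$ for large $x$. Then \eqref{eq:main} and \eqref{eq:C} both hold if and only if
\begin{equation}\label{eq:E}
E\Big[\sum_i\F(x/C_i)\,\1\big(Z_N>uC_i\sigma(x/C_i)\big)\Big]=o(R(x))\qquad\text{for every }u>0 .
\end{equation}
In particular, for bounded weights \eqref{eq:main} is equivalent to \eqref{eq:E}.
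\end{thm}

\begin{myexample}
Let $F$ be as in Theorem \ref{T.iff}, and let $C_i=\Theta_i$ for $i\le N$. Here the $\Theta_i$ are identically distributed, arbitrarily dependent, and independent of $N$, with $E[N]<\infty$. Put $R_1(x)=P(\Theta_1X_1>x)$ and assume $P(\Theta_1>\delta x)=o(R_1(x))$ for all $\delta>0$. Then \eqref{eq:main} holds; the weights need not be bounded.

By dominated convergence it is enough to check \eqref{eq:E} for $N=n$. The event $\{C^*>\delta x\}$ contributes $o(R_1(x))$. Off this event, the terms with $C_i\le\gamma C^*$ contribute at most $Kn^2\gamma^{1/2}R_1(x)$ by \eqref{eq:potter}, since $\alpha_f\ge1$. The other terms have $Z_N\le nC_i/\gamma$. Their indicators vanish for small $\delta$, because $\sigma(t)\to\infty$ for a long-tailed law. Now let $\gamma\downarrow0$.
\end{myexample}

\begin{myexample}
Let $\F(t)\sim e^{-t^\beta}$ with $0<\beta<1$ and $\mu<0$, so that $\sigma(t)=t^{1-\beta}/\beta$. Let $U$ be uniform on $(0,1)$ and $0<s<1$. Set $N=\lceil U^{-s}\rceil$, $C_1=1/(1+U)$ and $C_2=\dots=C_N=1/2$. Then $E[N]<\infty$, and the terms $i\ge2$ contribute $O(\F(2x))=o(R(x))$ to $R(x)$. Under the law with density proportional to $\F(x(1+U))$, the variable $\beta x^\beta U$ is asymptotically standard exponential. Since $Z_N\asymp U^{-s}$, Theorem \ref{T.iff} shows that \eqref{eq:main} holds exactly when $s<(1-\beta)/\beta$. Taking $\beta>1/2$, we see that $P(C^*=1)>0$ cannot be dropped from Theorem \ref{T.moment}(ii).
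\end{myexample}

It is natural to ask whether Theorem \ref{T.free} holds on all of $\Ss$. It does not, and the same example rules out $p=\alpha_f$ in Theorem \ref{T.moment}.

\begin{thm}\label{T.sharp}
For every real $\mu$ there are $F\in\Ss$ with mean $\mu$ and $\alpha_f=1$, and deterministic weights with $C^*=1$ and $\sum_iC_i<\infty$, such that $\mathcal B=\mathbb R$ but
$$\limsup_{x\to\infty}P(S_\infty>x)/R(x)=\infty .$$
\end{thm}

\noindent{\bf Remark.} Theorem \ref{T.free} does not decide the case where $\mu$ is an endpoint of $\mathcal B$, and its part b) is empty for $\mu=0$. In the centered, two-sided regularly varying case, \cite{HS} allows weights with much larger $Z_N$; those results are not contained in ours.

\section{The upper bound}\label{S.upper}

In this section and the next the weights are deterministic, with $0<Z_N<\infty$. The letter $K$ denotes constants that may change from line to line. They never depend on the weights, on $x$, or on the parameters $\eta$ and $L$ of this section. Convolution means $f*g(x)=\int_0^xf(y)g(x-y)\,dy$. We often use the elementary bounds
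\begin{equation}\label{eq:Y}
1-e^{-\Lambda(x)}\le P(Y>x)\le\Lambda(x),\qquad \F(x/C^*)\le\Lambda(x)\le mZ_N/x,\qquad x>0 .
\end{equation}

The first lemma says that the tail of the large jumps shrinks under convolution.

\begin{lem}\label{L.conv}
Let $F\in\Ss$, $q<\alpha_f$, $q\le1$ and $\eta>0$. For all sufficiently large $L$, the function $g(y)=\F(y\vee L)$ satisfies $\int_0^\infty g\le\eta$ and
$$\int_0^xg(y/c)g(x-y)\,dy\le\eta c^qg(x),\qquad x\ge0,\quad0<c\le1 .$$
\end{lem}

\begin{proof}
Since $m<\infty$, we have $\int_0^\infty g\to0$ as $L\to\infty$. Fix $h\ge1$ and let $L\ge2h$ be large. For $y\le h\wedge x$, long-tailedness gives $g(x-y)\le2g(x)$. These $y$ therefore contribute at most $2c\,g(x)\int_0^\infty g$, and $c\le c^q$.

For $y>h$ we have $g(y/c)\le Kc^q\F(y)$. If $h<x\le L$, then $\int_h^x\F(y)g(x-y)\,dy\le g(x)\int_h^\infty\F$. If $x>L$, this integral is at most
$$\int_h^{x-h}\F(y)\F(x-y)\,dy+h\F(x-h)\F(L)\le3g(x)\int_h^\infty\F$$
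for large $L$, by \eqref{eq:middle}. Choose first $h$ and then $L$.
\end{proof}

In the next lemma jumps are capped at the level to be crossed, so that a crossing needs at least two of them.

\begin{lem}\label{L.poisson}
Fix $x,\theta,T>0$. Let $(t_j,y_j)$ be the points of a Poisson process on $(0,T]\times(0,\infty)$ with mean measure $dt\,\nu_t(dy)$, where each $\nu_t$ is finite, and put $\bar\nu_t(y)=\nu_t((y,\infty))$. Let $\psi_t\ge0$ be bounded measurable functions on $[0,x]$, nonincreasing in $t$. Suppose that $t\mapsto(\nu_t,\psi_t)$ is a step function with finitely many steps, and that
\begin{equation}\label{eq:super}
\bar\nu_t+\theta^{-1}\psi_t*\bar\nu_t\le\psi_t\quad\text{on }[0,x].
\end{equation}
Then
$$P\Big(\sup_{t\le T}\Big\{\sum_{t_j\le t}(y_j\wedge x)-\theta t\Big\}>x\Big)\le\frac1\theta\int_0^T\psi_t*\bar\nu_t(x)\,dt .$$
\end{lem}

\begin{proof}
Let $Q_t$ start at $0$, jump by $y_j\wedge x$ at time $t_j$, and decrease at rate $\theta$ while positive. It dominates the process in braces. Let $\tau$ be the first time that $Q_t>x$, and define
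$$f_t(u)=\frac1\theta\int_{(x-u)^+}^x\psi_t(v)\,dv+\1(u>x).$$
For $0\le u\le x$, Fubini's theorem gives
$$\int\big[f_t(u+(y\wedge x))-f_t(u)\big]\nu_t(dy)=\theta^{-1}\psi_t*\bar\nu_t(x-u)+\1(u>0)\,\bar\nu_t(x-u).$$
Between jumps and before $\tau$, the process $f_t(Q_t)$ decreases at rate $\1(Q_t>0)\psi_t(x-Q_t)$. The steps of $t\mapsto\psi_t$ can only decrease it further. By \eqref{eq:super}, its compensated drift is therefore nonpositive when $0<Q_t\le x$, and is at most $\theta^{-1}\psi_t*\bar\nu_t(x)$ when $Q_t=0$. Since $f_t(0)=0$, the compensation formula yields
$$P(\tau\le T)\le E[f_{\tau\wedge T}(Q_{\tau\wedge T})]\le\frac1\theta\int_0^T\psi_t*\bar\nu_t(x)\,dt .\qedhere$$
\end{proof}

To apply the lemma, let $J\ge0$ satisfy $P(J>0)\le1/2$. Since $1-e^{-2u}\ge u$ on $[0,1/2]$, the variable $J$ is stochastically smaller than the largest point (zero if there is none) of a Poisson process on $(0,\infty)$ whose mean measure has tail $2P(J>y)$. We call this process the \emph{Poisson majorant} of $J$.

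Given finitely many independent variables $J_i$, $i\in I$, of this kind, put $\Gamma(y)=2\sum_{i\in I}P(J_i>y)$. Then
\begin{equation}\label{eq:homog}
P\Big(\sum_{i\in I}(J_i\wedge x)>x+s\Big)\le\sum_{k\ge2}s^{1-k}\Gamma^{*k}(x),\qquad x,s>0 .
\end{equation}
This is Lemma \ref{L.poisson} with $T=1$, $\theta=s$, $\bar\nu_t=\Gamma$ and $\psi_t=\sum_{k\ge1}s^{1-k}\Gamma^{*k}$. The series is bounded on $[0,x]$ because $\Gamma^{*k}(y)\le\Gamma(0)^ky^{k-1}/(k-1)!$.

The small summands will shift the level by an amount with an exponential tail. To control this shift, define for $x\ge2$ and $0\le v\le x/2$
$$\Delta_p(x,v)=\sup_{0<c\le1}c^{-p}\big[\F((x-v)/c)-\F(x/c)\big].$$

\begin{lem}\label{L.shift}
Let $F$ be long-tailed, $p<\alpha_f$ and $\lambda>0$. Then $\Delta_p(x,v)=o(\F(x))$ for fixed $v$. Moreover, uniformly over $V\ge0$ with $P(V>v)\le e^{-\lambda v}$ for all $v\ge0$,
$$E[(1+V)\Delta_p(x,V);V\le x/2]+P(V>x/2)=o(\F(x)).$$
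\end{lem}

\begin{proof}
Take $q\in(p,\alpha_f)$ and $0<\gamma<1$. The values $c\le\gamma$ give at most $K\gamma^{q-p}\F(x-v)$. For $c>\gamma$, the bracket is at most $\F(t-v/\gamma)-\F(t)$ with $t=x/c\ge x$, which is $o(\F(x))$ uniformly. Letting $\gamma\downarrow0$ proves the first claim.

Iterating $\F(t-1)\le e^{\lambda/4}\F(t)$, valid for large $t$, gives $e^{-\lambda x/2}=o(\F(x))$. It also gives $\Delta_p(x,v)\le K\F(x-v)\le Ke^{\lambda(v+1)/4}\F(x)$ for large $x$. Split the expectation at $V=v_0$, use monotonicity in $v$ below $v_0$, and let $v_0\to\infty$.
\end{proof}

We can now prove the uniform maximal inequality.

\begin{prop}\label{P.upper}
Let $F\in\Ss$, $b>\mu$ and $p<\alpha_f$, and put $\Pi(x)=P(\sup_k(S_k-bZ_k)>x)$. Below, $o(1)$ tends to zero as $x/C^*\to\infty$, uniformly over all weight sequences.
\begin{itemize}
\item[a)] $\Pi(x)\le P(Y>x)+o(1)\,\F(x/C^*)\sum_i(C_i/C^*)^p$.
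\item[b)] Under \eqref{eq:A}, $\Pi(x)\le P(Y>x)+o(1)\Lambda(x)$.
\item[c)] If $\beta_f<\infty$, then $\Pi(x)\le K\Lambda(x)$ for all $x>0$.
\end{itemize}
\end{prop}

\begin{proof}
By scaling and monotone convergence, assume that there are $n<\infty$ weights, all positive, with $C^*=1$. Put $w=\sum_iC_i^p$. Then
\begin{equation}\label{eq:w}
\F(x)\le\Lambda(x)\le Kw\F(x),\qquad x\ge1 .
\end{equation}
We may also assume $X_1\ge0$. Indeed, choose $d>0$ with $E[(X_1+d)^+]<b+d$, and replace $X_i$ by $(X_i+d)^+$ and $b$ by $b+d$. This can only increase $\Pi$, and the new tail is equivalent to $\F$. Hence the hypotheses are preserved, and $\Lambda(x)$ and $P(Y>x)$ each increase by at most $o(1)\Lambda(x)$.

Let $\theta=(b-\mu)/3$. Fix a small $\eta>0$, and then $L\ge1$ so large that $\F(L)\le1/2$ and Lemma \ref{L.conv} holds from $L$ onwards. (The exponent $q$ matters only in Case 3.) Put $J_i=C_iX_i\1(C_iX_i>\ell_i)$, where $\ell_i=L$ in Case 1 and $\ell_i=LC_i$ in Cases 2 and 3. Let $U_i=C_iX_i$ if $J_i=0$. Otherwise, let $U_i$ be an independent draw from the law of $C_iX_i$ given $C_iX_i\le\ell_i$. Then all the $U_i$ and $J_i$ are independent, and
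$$C_iX_i\le U_i+J_i,\qquad0\le U_i\le L,\qquad E[U_i]\le\mu C_i .$$
For small $\lambda=\lambda(L)>0$, convexity gives
$E[e^{\lambda U_i}]\le\exp\{\mu C_i(e^{\lambda L}-1)/L\}\le e^{\lambda(\mu+\theta)C_i}$.
By the maximal inequality for supermartingales,
$$V=\max_{0\le k\le n}\sum_{i\le k}(U_i-(\mu+\theta)C_i)$$
satisfies $P(V>v)\le e^{-\lambda v}$. It is independent of the $J_i$, and the event defining $\Pi(x)$ implies
\begin{equation}\label{eq:cross}
\sum_{i\le k}J_i>x-V+2\theta Z_k\quad\text{for some }k\le n .
\end{equation}
Write $\Lambda_k(y)=\sum_{i\le k}\F(y/C_i)$ and
$$\mathcal E_k(y)=\Big\{\sum_{i\le l}(J_i\wedge y)>y+\theta Z_l\text{ for some }l\le k\Big\}.$$

{\bf Case 1:} $\alpha_f>1$. We first show that
\begin{equation}\label{eq:E1}
P(\mathcal E_k(y))\le K\eta\Lambda_k(y),\qquad y\ge L,\quad k\le n .
\end{equation}
For $0<c\le1$ put $g_c(y)=c^{-1}\F((y\vee L)/c)$, so that $P(J_i>y)=C_ig_{C_i}(y)$. Lemma \ref{L.conv} at the level $L/c$, together with \eqref{eq:potter} for the exponent $1$, gives
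$$g_c*g_c\le\eta g_c,\qquad g_c\le Kg_{c'}\quad(c\le c'\le1).$$

Sort $C_1,\dots,C_k$ in decreasing order, and let $\rho_i$ be the sum of the sorted weights up to and including the one with index $i$. Setting $c(t)=C_i$ on $(\rho_i-C_i,\rho_i]$ defines a nonincreasing function on $(0,Z_k]$. Give the points of the Poisson majorant of $J_i$ independent times, uniform on the interval of length $C_i$ with right endpoint $Z_i\wedge\rho_i$. All points with indices $i\le l$ then arrive by time $Z_l$. So $P(\mathcal E_k(y))$ is at most the crossing probability in Lemma \ref{L.poisson}, at level $y$ and with $T=Z_k$.

Each interval belongs to one of two partitions of $(0,Z_k]$, so a time $t$ lies in at most two of them. If $t$ lies in the $i$th, then $t\le\rho_i$ and hence $C_i\le c(t)$. Therefore
$$\bar\nu_t\le4\phi_t,\qquad\text{where }\ \phi_t=\max\{g_{C_i}:i\le k,\ C_i\le c(t)\}.$$
The function $\phi_t$ is nonincreasing in $t$, and $g_{c(t)}\le\phi_t\le Kg_{c(t)}$. With $\psi_t=8\phi_t$ we get $\psi_t*\bar\nu_t\le K\eta g_{c(t)}$, so \eqref{eq:super} holds for small $\eta$. Since $\int_0^{Z_k}g_{c(t)}(y)\,dt=\Lambda_k(y)$ for $y\ge L$, this proves \eqref{eq:E1}.

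Now let $x\ge2L$ and condition on $V=v\le x/2$. Let $k(v)$ be the largest $k\in\{0,\dots,n\}$ with $\theta Z_k\le v$. Suppose \eqref{eq:cross} occurs and no $J_i$ exceeds $x$. If it occurs at some $k>k(v)$, then $\mathcal E_n(x)$ occurs. Otherwise, either $x-v<J_i\le x$ for some $i\le k(v)$, or $\mathcal E_{k(v)}(x-v)$ occurs. Put
$$d_v=\Lambda_{k(v)}(x-v)-\Lambda_{k(v)}(x)\le\theta^{-1}v\,\Delta_1(x,v).$$
By \eqref{eq:E1}, the conditional probability of \eqref{eq:cross} is at most
$$P(Y>x)+K\eta\Lambda(x)+d_v+K\eta(\Lambda(x)+d_v).$$
Lemma \ref{L.shift} now gives $\Pi(x)\le P(Y>x)+K\eta\Lambda(x)+o(\F(x))$. Since $\eta$ is arbitrary, \eqref{eq:w} proves both a) and b) when $\alpha_f>1$.

\medskip
{\bf Case 2:} $\beta_f<\infty$. Here $P(J_i>y)=g(y/C_i)$ with $g$ as in Lemma \ref{L.conv}, and $g(y/2)\le Kg(y)$ for all $y\ge0$. The function $\Gamma$ in \eqref{eq:homog} thus satisfies
$$\Gamma*\Gamma(y)\le2\Gamma(y/2)\int_0^\infty\Gamma\le K\eta\,\Gamma(y)\sum_{i\in I}C_i .$$
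Fix $0<\gamma<\theta\wedge\frac14$, and put $y=(1-2\gamma)x$ and $I_j=\{i:Z_i\le2^jx\}$ for $j\ge0$. For any $\epsilon>0$, taking $\eta$ small in terms of $\epsilon$ and $\gamma$, we obtain from \eqref{eq:homog}, for $x\ge2L$,
\begin{equation}\label{eq:block}
P\Big(\sum_{i\in I}(J_i\wedge y)>y+\gamma2^{j-2}x\Big)\le\epsilon\sum_{i\in I}\F(y/C_i),\qquad I\subset I_j .
\end{equation}

Let $T_j=\sum_{i\in I_j}(J_i\wedge y)$. Suppose that \eqref{eq:cross} occurs at $k$, that $V\le\gamma x$, and that no $J_i$ exceeds $y$. Then $T_j>y+\gamma2^jx$ for the first $j$ with $k\in I_j$. Consider the smallest $j$ for which this inequality holds, and fix $j_0$ with $\gamma2^{j_0}\ge2$. If $j>j_0$, then
$$T_j-T_{j-1}>\gamma2^{j-1}x\ge y+\gamma2^{j-2}x .$$
Apply \eqref{eq:block} to $I_j$ for $j\le j_0$, and to the disjoint sets $I_j\setminus I_{j-1}$ for $j>j_0$. This gives
$$\Pi(x)\le P(Y>x)+\Lambda(y)-\Lambda(x)+(j_0+2)\epsilon\Lambda(y)+e^{-\lambda\gamma x}.$$
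The last term is $o(\F(x))$, and $\Lambda(y)/\Lambda(x)\le\sup_{t\ge x}\F((1-2\gamma)t)/\F(t)$. With $\gamma$ and $\epsilon$ fixed, this proves c) for large $x$. For bounded $x$, c) follows from $\Lambda(x)\ge\F(x)$. If $F\in IR$, let $x\to\infty$, then $\epsilon\downarrow0$, then $\gamma\downarrow0$ to complete the proof of b).

\medskip
{\bf Case 3:} $\alpha_f\le1$. Only a) remains. Take $q\in(p,\alpha_f)$ and put $\chi_c(y)=g(y/c)$. Lemma \ref{L.conv} and scaling give $\chi_c*\chi_{c'}\le\eta c'(c/c')^q\chi_{c'}$ for $c\le c'$. Convolving in increasing order, we find for $c_1\le\dots\le c_k\le1$ and $y\ge L$ that
$$\chi_{c_1}*\dots*\chi_{c_k}(y)\le\eta^{k-1}c_2\cdots c_k\,(c_1/c_k)^q\chi_{c_k}(y)\le K\eta^{k-1}c_1^qc_2\cdots c_k\F(y).$$
The smallest weight can occupy any of $k$ positions, so
$$\Gamma^{*k}(y)\le Kk\Big(2\eta\sum_{i\in I}C_i\Big)^{k-1}\F(y)\sum_{i\in I}C_i^q .$$

Now let $I_j=\{i:Z_i\le2^{-j}Z_n\}$ for $j\ge0$. On $\mathcal E_n(y)$ there is a $j$ with $\sum_{i\in I_j}(J_i\wedge y)>y+\theta2^{-j-1}Z_n$. Summing \eqref{eq:homog} over $j$ gives, for $\eta\le\theta/8$,
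$$P(\mathcal E_n(y))\le K\eta\F(y)\sum_iC_i^q\big(1+\log_2(Z_n/Z_i)\big).$$
For $0<c\le1\le u$ we have $c^q(1+\log_2u)\le K(c^p+c\sqrt u)$. The first term on the right suffices if $u^{1/4}\le c^{q-1}$, and the second suffices otherwise. Also $\sum_iC_i\sqrt{Z_n/Z_i}\le2Z_n\le2w$, since $p<1$. Hence $P(\mathcal E_n(y))\le K\eta w\F(y)$ for $y\ge L$.

Let $x\ge2L$. Given $V=v\le x/2$, the event \eqref{eq:cross} implies that some $J_i$ exceeds $x-v$ or that $\mathcal E_n(x-v)$ occurs. Its conditional probability is therefore at most
$$P(Y>x)+w\Delta_p(x,v)+K\eta w\big(\F(x)+\Delta_p(x,v)\big).$$
Apply Lemma \ref{L.shift} and let $\eta\downarrow0$.
\end{proof}

\section{The lower bound}\label{S.lower}

We use Harris's inequality \cite{Har}: two increasing events in independent real random variables are nonnegatively correlated. The first lemma needs nothing beyond a finite mean.

\begin{lem}\label{L.harris}
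For $a<\mu$ and $0<\epsilon<1$ there is $h=h(F,a,\epsilon)>0$ such that, for all weights and all $x$,
$$P(S_N>x)\ge(1-\epsilon)P(Y+aZ_N>x+hC^*).$$
\end{lem}

\begin{proof}
Choose $\ell>0$ so that $\xi_i=X_i\wedge\ell$ has mean $\mu'>a$, and let $S'=\sum_iC_i\xi_i$. Then
$$S_N-S'=\sum_iC_i(X_i-\ell)^+\ge Y-\ell C^* .$$
Split $\xi_i$ according to whether $|\xi_i|>u$, and bound the variance of the bounded parts. For a sufficiently large fixed $u$ this gives
$$E|S'-\mu'Z_N|\le2Z_NE[|\xi_1|;|\xi_1|>u]+u\sqrt{C^*Z_N}\le\epsilon(\mu'-a)Z_N+KC^* .$$
With $h'=K/\epsilon$, Markov's inequality yields $P(S'\ge aZ_N-h'C^*)\ge1-\epsilon$. This event and $\{Y+aZ_N>x+(h'+\ell)C^*\}$ are both increasing in the $X_i$, and together they imply $S_N>x$. Harris's inequality finishes the proof.
\end{proof}

Under \eqref{eq:A} the shift $hC^*$ can be removed.

\begin{lem}\label{L.lower}
Assume \eqref{eq:A} and let $a<\mu$. Then $P(S_N>x)\ge(1-o(1))P(Y+aZ_N>x)$ as $x/C^*\to\infty$, uniformly over all weight sequences.
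\end{lem}

\begin{proof}
Scale so that $C^*=1$, and apply Lemma \ref{L.harris} with some $a'\in(a,\mu)$ and an arbitrary $\epsilon$. If $(a'-a)Z_N\ge h$, the required bound holds with the factor $1-\epsilon$.

Otherwise $Z_N$ is bounded, so $y=x-aZ_N\to\infty$ uniformly, and $P(S_N>x)\ge(1-\epsilon)P(Y>y+h)$. Moreover,
$$P(y<Y\le y+h)\le\Lambda(y)-\Lambda(y+h)=o(\Lambda(y)).$$
For $F\in IR$ the last relation holds term by term, uniformly. For $\alpha_f>1$ the difference is at most $Z_N\Delta_1(y+h,h)=o(\F(y))$, by Lemma \ref{L.shift}. Finally, \eqref{eq:Y} shows that $\Lambda(y)\to0$ and $P(Y>y)\sim\Lambda(y)$ uniformly.
\end{proof}

\section{Proofs of the main theorems}\label{S.proofs}

The weights are random again, and $P_C$ denotes conditional probability given them.

\begin{proof}[Proof of Theorem \ref{T.moment}]
Let $W=\sum_i(C_i^p\1(C_i\le1)+C_i^r\1(C_i>1))$, the second term being absent in case (ii). Then $E[W]<\infty$, and by \eqref{eq:potter},
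\begin{equation}\label{eq:dom}
\Lambda(x)\le KW\F(x),\qquad x\ge1,
\end{equation}
term by term. (If $C_i>x$, use $1\le Kx^r\F(x)$.) In both cases it follows that $R(x)\asymp\F(x)$. For each $b>\mu$ we also have
\begin{equation}\label{eq:kesten}
P_C\Big(\sup_k(S_k-bZ_k)>x\Big)\le KW\F(x),\qquad x\ge1 .
\end{equation}
In case (i) this follows from Proposition \ref{P.upper}c). For any weights in $[0,1]$ it follows from part a) and \eqref{eq:potter} when $x/C^*$ exceeds a fixed $t_0$, and from $1\le\Lambda(x)/\F(t_0)$ otherwise.

Fix a realization of the weights with $W,Z_N<\infty$. Long-tailedness and dominated convergence give $\Lambda(x+h)=\Lambda(x)+o(\F(x))$ for every real $h$. For $b>\mu^+$ we have $S_N\le M_N\le\sup_k(S_k-bZ_k)+bZ_N$. Proposition \ref{P.upper}a), Lemma \ref{L.harris} and \eqref{eq:Y} therefore show that, almost surely,
\begin{equation}\label{eq:point}
P_C(M_N>x)=\Lambda(x)+o(\F(x)),\qquad P_C(S_N>x)=\Lambda(x)+o(\F(x)).
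\end{equation}
By \eqref{eq:dom} and Fatou's lemma, for every $a\ge0$,
\begin{equation}\label{eq:fatou}
P(S_N>x,\ aZ_N\le x)\ge R(x)-o(\F(x)).
\end{equation}
With $a=0$ this is the lower bound in \eqref{eq:main}.

\medskip
{\bf Case 1:} $\mu<0$. The upper bound follows from \eqref{eq:point}, from \eqref{eq:kesten} with $b=0$, and from dominated convergence.

\medskip
{\bf Case 2:} $\mu\ge0$ and \eqref{eq:Z} holds. Take $b>\mu$ so close to $\mu$ that $P(bZ_N>x)=O(\F(x))$. By \eqref{eq:Z}, it is enough to prove for every such $b$ that
\begin{equation}\label{eq:goal}
P(M_N>x,\ bZ_N\le x)\le R(x)+o(\F(x)).
\end{equation}
Fix $\mu<b_1<b_2<b_3<b$. On $\{bZ_N\le x\}$ and for large $x$, \eqref{eq:kesten} gives
\begin{equation}\label{eq:crude}
P_C(M_N>x)\le KW\F(x-b_1Z_N)\le KW\F((1-b_1/b)x).
\end{equation}
In case (i), dominated convergence now proves \eqref{eq:goal}.

In case (ii), dominated convergence gives $P(M_N>x,\ Z_N\le t)\le R(x)+o(\F(x))$ for every fixed $t$. For larger $Z_N$ we separate the small weights. Put $\gamma=1-b_1/b_2$. Let $S_k'$ and $S_k''$ be the sums of $C_i(X_i-b_1)$ over those $i\le k$ with $C_i>\gamma$ and $C_i\le\gamma$, respectively. According to whether $S_k''\le(b_2-b_1)Z_N$ or not,
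$$S_k\le S_k'+S_k''+b_1Z_N\le\max\{S_k'+b_2Z_N,\ S_k'+S_k''/\gamma\}.$$
Both $S_k'$ and $S_k'+S_k''/\gamma$ are weighted sums of the $X_i-b_1$ with weights in $[0,1]$. Their values of $W$ are at most $KZ_N$ and $KW$, respectively. So \eqref{eq:kesten} yields, on $\{bZ_N\le x\}$ and for large $x$,
$$P_C(M_N>x)\le KZ_N\F(x-b_2Z_N)+KW\F(x).$$
We integrate the first term as in \cite{DFK}. Since $(b_3-b_2)z\F(x-b_2z)\le\int_{b_2z}^{b_3z}\F(x-u)\,du$, for large $x$ we have
$$E[Z_N\F(x-b_2Z_N);\,t<Z_N\le x/b]\le K\int_{b_2t}^{b_3x/b}\F(x-u)P(bZ_N>u)\,du\le K\int_{b_2t}^{x-b_2t}\F(x-u)\F(u)\,du .$$
By \eqref{eq:middle},
$$\limsup_{x\to\infty}\frac{P(M_N>x,\ t<Z_N\le x/b)}{\F(x)}\le K\int_{b_2t}^\infty\F(u)\,du+KE[W;Z_N>t],$$
with $K$ independent of $t$. Letting $t\to\infty$ proves \eqref{eq:goal}.

\medskip
{\bf Case 3:} the two-term formula. Here $\F(\gamma x)=O(\F(x)+\G(x))$ for every $\gamma>0$. Thus \eqref{eq:point}, \eqref{eq:crude} and dominated convergence give, for every $b>\mu$,
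$$P(M_N>x)\le R(x)+\G(x/b)+o(\F(x)+\G(x)).$$
For the lower bound take $0<a<a'<\mu$. Apply Lemma \ref{L.harris} with $a'$, and choose $\delta>0$ with $h\delta\le a'/a-1$. Then $P_C(S_N>x)\ge1-\epsilon$ on $\{aZ_N>x,\ C^*\le\delta x\}$. Also $P(C^*>\delta x)=o(\F(x))$. This is trivial in case (ii), and in case (i) it follows from Markov's inequality, since $x^r\F(x)\to\infty$. Together with \eqref{eq:fatou}, this gives
$$P(S_N>x)\ge R(x)+(1-\epsilon)\G(x/a)-o(\F(x)).$$
Since $\G$ is IR and $R\asymp\F$, letting $a\uparrow\mu$, $b\downarrow\mu$ and $\epsilon\downarrow0$ proves \eqref{eq:two}.
\end{proof}

The next proof uses the full uniformity of Sections \ref{S.upper} and \ref{S.lower}.

\begin{proof}[Proof of Theorem \ref{T.free}]
The lower bound in \eqref{eq:sandwich} is Lemma \ref{L.lower}, integrated over $\{C^*\le\delta x\}$.

For the upper bound take $b'\in(\mu,b)$. When $y/C^*$ is large enough, Proposition \ref{P.upper}b) implies
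$$P_C\Big(\sup_k(S_k-b'Z_k)>y\Big)\le(1+\epsilon)P_C(Y>y).$$
Indeed, by \eqref{eq:Y} the right-hand side is at least one if $\Lambda(y)\ge\log(1+1/\epsilon)$, and otherwise $\Lambda(y)\le KP_C(Y>y)$. If $bZ_N>x$, then $P_C(Y+bZ_N>x)=1$ and there is nothing to prove. If $bZ_N\le x$, use the display with $y=x-b'Z_N$ for $S_N$, and with $y=x-(b')^+Z_N$ for $M_N$. In both cases $y\ge x$ if $b'\le0$, and $y\ge(1-b'/b)x$ if $b'>0$. So $y/C^*$ is large on $\{C^*\le\delta x\}$ for small $\delta$, and integration gives both upper bounds.

Note that $H_b$ is nondecreasing in $b$ and that $H_0\le R$. For a), choose $a<\mu<b$ in $\mathcal B$; then $H_{b^+}\le(1+o(1))R$, and the bounds just proved give \eqref{eq:main}. For b), if $\mu<b<0$, then \eqref{eq:sandwich} gives $(1-o(1))R\le H_b\le H_0\le R$. If $0<a<\mu$, it gives $R\sim H_0\le H_a\le(1+o(1))R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.iff}]
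Assume \eqref{eq:E}. If $C_i>\delta x$ and $u\sup_{t\le1/\delta}\sigma(t)<1$, then $Z_N\ge C_i>uC_i\sigma(x/C_i)$. Hence
$$\F(1/\delta)P(C^*>\delta x)\le E\Big[\sum_i\F(x/C_i)\1(C_i>\delta x)\Big]=o(R(x)),$$
which proves \eqref{eq:C}. Fix $A>m$ and $\epsilon>0$. By \eqref{eq:mda}, we can choose $u$ and then $\delta$ so small that
$$\F((x+AZ_N)/C_i)\ge(1-\epsilon)\F(x/C_i)$$
whenever $C_i\le\delta x$ and $Z_N\le uC_i\sigma(x/C_i)$. The remaining terms contribute $o(R(x))$ to $R(x)$, so $E[\Lambda(x+AZ_N)]\sim R(x)$. By \eqref{eq:Y}, $\Lambda(x+AZ_N)\le m/A$, and therefore
$$H_{-A}(x)\ge(1-m/A)E[\Lambda(x+AZ_N)].$$
Since $A$ is arbitrarily large and $H_b$ is monotone in $b$, it follows that $\mathcal B\supset(-\infty,0]$. Theorem \ref{T.free}a) gives \eqref{eq:main}.

Conversely, assume \eqref{eq:main} and \eqref{eq:C}, and put $A=|\mu|/2$. Theorem \ref{T.free}b) gives $H_{-A}\sim R$. By \eqref{eq:C} and \eqref{eq:Y}, for every $\delta>0$,
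$$E\Big[\sum_i\Big(\F(x/C_i)-\F((x+AZ_N)/C_i)\1(C^*\le\delta x)\Big)\Big]=o(R(x)).$$
All summands here are nonnegative. Fix $u>0$ and take $\delta$ small. By \eqref{eq:mda}, each summand with $Z_N>uC_i\sigma(x/C_i)$ is at least $\frac12(1-\kappa(Au))\F(x/C_i)$. Since $\kappa(Au)<1$, this proves \eqref{eq:E}.
\end{proof}

In the last proof, two jumps with very different weights cooperate. The mechanism is in the spirit of Leslie's example \cite{Les} of two subexponential laws whose convolution is not subexponential. Here the two laws are rescalings of a single one.

\begin{proof}[Proof of Theorem \ref{T.sharp}]
We construct a continuous law $F_0$ on $[1,\infty)$ through its hazard rate. The weights will consist of $n_k$ copies of $c_k$, for $k\ge0$. Start with $t_0=x_0=c_0=n_0=1$.

At stage $k\ge1$ choose $h=h_k>t_{k-1}^2$, sufficiently large in terms of the earlier stages. Put $x_k=h^3$ and $D_k=(x_k-h,x_k]$. Let the hazard rate be
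$$\frac7t\quad\text{on }(t_{k-1},h],\qquad\quad\frac{k}{(k+1)t}+\frac{2\log h}{h}\1(t\in D_k)\quad\text{on }(h,t_k],$$
where $t_k$ is defined below. For large $h$,
\begin{equation}\label{eq:size}
t^{-8}\le\F_0(t)\le t^{-6}\ \text{ on }[\sqrt h,h],\qquad h^{-12}\le\F_0(x_k)\le h^{-8},\qquad\F_0(x_k-h)\ge h^2\F_0(x_k).
\end{equation}
Beyond $x_k$ the function $t\F_0(t)$ is proportional to $t^{1/(k+1)}$, and it starts below $2^{-k}$. Let $t_k$ be the point where it reaches $2^{-k}$; then $t_k\ge2^{-k}h^8$. Set
$$c_k=2h/t_k,\qquad z_k=2^{-k}\F_0(x_{k-1}),\qquad n_k=\lceil z_k/c_k\rceil,\qquad\pi_k=n_k\F_0(t_k)=2^{-k-1}n_kc_k/h .$$
For large $h$ we have $c_kx_k\le1$ and $z_k\le n_kc_k\le2z_k$. So the weights are summable, $C^*=1$, and $2^{-k-1}z_k/h\le\pi_k\le1$. We also require
\begin{equation}\label{eq:hk}
\frac{2\log h}{h}\le h^{-1/2}\min_{j<k}c_j,\qquad\quad2^{-k}z_kh\ge k\sum_{j<k}n_j .
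\end{equation}

\emph{Mean and index.} Splitting the integral at $h$ and $x_k$ gives
$$\int_{t_{k-1}}^{t_k}\F_0\le2^{-k}+h^{-3}+(k+1)2^{-k},$$
so $F_0$ has a finite mean $m_0$. For every $p<1$ the hazard rate is eventually at least $p/t$. On the other hand, $\F_0(t_k)/\F_0(x_k)\ge x_k/t_k$ and $t_k/x_k\to\infty$. Hence the lower index is $1$.

\emph{Long tails.} Let $x>1$. If $x/c_j\in D_l$, then $l>j$, because $c_jx_j\le1$, and also $x\le h_l^3$. By \eqref{eq:hk}, the hazard rate of $\F_0(\cdot/c_j)$ at $x$ is thus at most $7/x+x^{-1/6}$, for every $j\ge0$. Therefore both $\F_0$ and $R_0(x)=\sum_jn_j\F_0(x/c_j)$ are long-tailed.

\emph{Membership in $\Ss$.} Let $0\le y\le x/2$. The ratio $\F_0(x-y)/\F_0(x)$ is at most $2^7$ unless $(x/2,x]$ meets some $D_k$. In that case $k$ is unique and $x\le2x_k$. The ratio is then at most $2^7e^2$ for $y\le\sqrt{h_k}$, and at most $2^7h_k^2$ for all $y\le x/2$. By \eqref{eq:size},
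$$h_k^2\int_{\sqrt{h_k}}^{x_k}\F_0\le h_k^2\big(h_k^{-5/2}+h_k^{-3}\big)\to0 .$$
Dominated convergence on the remaining range gives $\int_0^{x/2}\F_0(x-y)\F_0(y)\,dy\sim m_0\F_0(x)$. Thus $F_0\in\Ss$.

Let $X_i=\xi_i-d$, where the $\xi_i$ are i.i.d.\ with law $F_0$ and $d=m_0-\mu$. Then $F\in\Ss$, $\alpha_f=1$ and $R\sim R_0$. Since $Z_\infty$ is a constant, \eqref{eq:Y} gives $H_b(x)\sim R(x-bZ_\infty)\sim R(x)$ for every $b$. Thus $\mathcal B=\mathbb R$.

\emph{Comparison at $x_k$.} Write $h=h_k$. Since $t_k\le x_k/c_k=h^2t_k/2\le h_{k+1}$,
$$n_k\F_0(x_k/c_k)=\pi_k(h^2/2)^{-7}\le h^{-12}\le\F_0(x_k).$$
For $j>k$, Markov's inequality gives $n_j\F_0(x_k/c_j)\le2m_0z_j\le2^{1-j}m_0\F_0(x_k)$. Hence
$$R_0(x_k)\le\Big(\sum_{j<k}n_j+1+m_0\Big)\F_0(x_k).$$
Once $h\ge|d|Z_\infty$, we have $S_\infty>x_k$ whenever $\xi_1>x_k-h$ and one of the $n_k$ variables with weight $c_k$ exceeds $t_k$. By \eqref{eq:size},
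$$P(S_\infty>x_k)\ge h^2\F_0(x_k)\,\frac{\pi_k}2\ge2^{-k-2}z_kh\,\F_0(x_k).$$
It now follows from \eqref{eq:hk} that $P(S_\infty>x_k)/R(x_k)\to\infty$.
\end{proof}

\end{document}
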